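# Consensus or escape: Gaussian consensus processes at criticality and on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane and Volkov showed that their mean-field Gaussian consensus process reaches consensus exactly when a Lyapunov exponent is negative. They asked whether the opinions tend to infinity when the exponent vanishes, and proposed weighted and asynchronous variants. We prove that on every strongly connected aperiodic weighted network the opinions either reach consensus or tend to infinity in absolute value. At criticality the logarithm of each opinion grows like the running maximum of one or several independent Brownian motions. For a class of models containing the mean-field process and the asynchronous variants, we also determine the behaviour in all directions of opinion space simultaneously.

## 1 Introduction

In the Gaussian consensus process of Crane and Volkov [7], each individual repeatedly moves towards an opinion sampled from a Gaussian approximation to the population. Their main theorem concerns the mean-field process with synchronous updates, called Model A. The opinions reach consensus if a Lyapunov exponent $\lambda_1$ is negative, tend to infinity in every fixed direction if $\lambda_1>0$, and fail to converge if $\lambda_1=0$. They left open whether the opinions tend to infinity in every direction when $\lambda_1=0$. They also asked about asynchronous updates and weighted networks, where the rotational invariance used in their proof is lost.

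We show that in all these models the critical case belongs to the escaping phase. At criticality the disagreement in the population has no exponential trend, but each opinion retains the size of the largest disagreement so far. The reason is that the matrices driving the process have row sums one, so later updates cannot erase the noise created at an earlier time. Gaussian anti-concentration turns this observation into an almost sure lower bound.

The closest earlier work concerns the critical affine recursion, studied by Babillot, Bougerol and Élie [3]. For scalar dilations, Brofferio [5] proved that the right random walk on the affine group goes to infinity, and that its translation part does so under a density assumption. Half-normal limits for logarithms of scalar perpetuities appear in Hitczenko and Wesołowski [11]; see also [12]. In Model A, the *mean* opinion in a *fixed* direction is a scalar perpetuity, so that special case belongs to this theory. For matrices, Aoun, Brofferio and Peigné [1, 2] recently proved recurrence and local contraction of the critical affine recursion. Their results concern the left random walk. Ours concern the right random walk, and Theorem 1 assumes neither invertibility nor strong irreducibility.

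### 1.1 Models

There are $N\ge2$ individuals, whose opinions $X_i(t)\in\mathbb R^d$ are the rows of a matrix $X(t)$. We take $X(0)$ to be deterministic; a random initial state is handled by conditioning. Fix a stochastic matrix $w=(w_{ij})$ and parameters $\alpha_i>0$ and $\beta_i\in[0,1)$. The neighbours of $i$ form the set $\mathcal N(i)=\{j:w_{ij}>0\}$. Individual $i$ observes
$$\mu_i=\sum_jw_{ij}X_j,\qquad C_i=\sum_jw_{ij}(X_j-\mu_i)^T(X_j-\mu_i).$$
When $i$ updates, $X_i$ is replaced by $\beta_iX_i+(1-\beta_i)Y_i$, where $Y_i$ is a fresh Gaussian sample with mean $\mu_i$ and covariance $\alpha_iC_i$.

At time $t$ the individuals in a set $I_t$ update independently. The sets $I_t$ are i.i.d., and each individual belongs to $I_t$ with positive probability. Updates are *synchronous* if $I_t=\{1,\dots,N\}$ and *asynchronous* if $|I_t|=1$. Model A is the synchronous case with $w_{ij}=1/N$, $\alpha_i=\alpha$ and $\beta_i=\beta$. The weighted model proposed in [7, §1.5], with its covariance read as $C_i$, is the synchronous case with all $\beta_i>0$.

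Let $A$ be the stochastic matrix with entries $A_{ij}=\beta_i\delta_{ij}+(1-\beta_i)w_{ij}$. **We always assume that $A$ is irreducible and aperiodic.**

Write $w_i$ for row $i$ of $w$. With independent standard Gaussians $\xi_{ij}(t)$, put
$$g_i(t)=(1-\beta_i)\sqrt{\alpha_i}\sum_j\sqrt{w_{ij}}\,\xi_{ij}(t)\,(e_j^T-w_i).$$
Then $X(t)=S(t)X(t-1)$, where row $i$ of $S(t)$ is $e_i^TA+g_i(t)$ if $i\in I_t$, and $e_i^T$ otherwise. The matrices $S(t)$ are i.i.d. and fix $\mathbf 1=(1,\dots,1)^T$. Set
$$P(t,s)=S(t)\cdots S(s+1),\qquad P(t)=P(t,0),\qquad n=N-1.$$
A bar denotes the induced map on $\mathbb R^N/\mathbb R\mathbf 1$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the Lyapunov exponents of $\bar P(t)$. In Model A they are the exponents computed in [7].

An *observer* is a deterministic row vector $a$ with $a\mathbf 1=1$. For a column $u\in\mathbb R^d$, the quantity $aX(t)u$ can thus be an individual's opinion, or the mean opinion, in direction $u$.

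We say that a process $\Lambda(t)$ has *type $(\sigma,m)$* if
$$\frac{\Lambda(t)}{\sqrt t}\Rightarrow\sigma\max_{r\le m}|Z_r|,\qquad \limsup_{t\to\infty}\frac{\Lambda(t)}{\sqrt{2t\log\log t}}=\sigma,\qquad \frac{(\log t)^{1+\varepsilon}\Lambda(t)}{\sqrt t}\to\infty .$$
Here $\sigma>0$, the $Z_r$ are independent standard Gaussians, and the last two statements hold almost surely, for every $\varepsilon>0$.

### 1.2 Results about synchronous updates

Let $U$ be the space of $x\in\mathbb R^N$ such that $A^kx$ is constant on $\mathcal N(i)$ for all $i$ and all $k\ge0$. If $X(0)u\in U$, no noise ever appears in direction $u$, and $X(t)u=A^tX(0)u$ converges. If all $w_{ii}>0$, then $U=\mathbb R\mathbf 1$.

**Theorem 1 (Phase transition on every network).** *Suppose that updates are synchronous.*

*(i) If $\lambda_1<0$, then almost surely all the $X_i(t)$ converge to a common limit.*

*Suppose instead that $\lambda_1\ge0$. Fix $u$ with $X(0)u\notin U$, and an observer $a$. Then almost surely $|aX(t)u|\to\infty$, and*
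$$\log|aX(t)u|=\max_{s\le t}\log\operatorname{dist}(X(s)u,U)+O(\log t).\tag{1}$$

*(ii) If $\lambda_1=0$, then $\log|aX(t)u|$ has type $(\sigma,m)$. Here $\sigma>0$ depends only on the parameters, and $m$ depends only on the parameters and $X(0)u$. If some $w_{ii}>0$, then $m=1$.*

*(iii) If $\lambda_1>0$, then $t^{-1}\log|aX(t)u|\to\lambda_1$ almost surely.*

**Remark 1.** The assumption on $A$ cannot be dropped. Two individuals who swap opinions forever neither converge nor escape. For a reducible example, let $w_{11}=1$ and $w_{21}=w_{22}=1/2$, with $d=1$. Then $X_1$ is constant and $\log|X_2-X_1|$ is a random walk. When this walk is centred, $X_2$ neither converges nor tends to infinity in absolute value.

**Remark 2.** The case $m>1$ occurs. Take $\mathcal N(1)=\{2,3\}$, $\mathcal N(2)=\{1\}$, $\mathcal N(3)=\{2\}$ and all $\beta_i=1/3$. Then $\bar A$ has trace zero. In the basis $e_1,Ae_1$, the matrix $\bar S(t)$ is antidiagonal with one constant and one Gaussian entry. The disagreement therefore splits into two independent scalar processes. We have $\lambda_1=\lambda_2$, both vanish for a suitable $\alpha_1$, and then $m=2$ for generic initial opinions.

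### 1.3 Results about asynchronous updates and exceptional directions

The next theorem allows $u$ to depend on the whole trajectory.

**Theorem 2 (All directions at once).** *Suppose that one of the following holds:*

*(a) $w_{ii}>0$ for all $i$, and the law of $I_t$ is arbitrary;*

*(b) updates are asynchronous, and $\beta_i+w_{ii}>0$ for all $i$.*

*Suppose also that some individual has at least two neighbours, and that the initial empirical covariance is positive definite. Then $\lambda_1>\dots>\lambda_n>-\infty$. There are random subspaces*
$$\mathbb R^d=F_1\supset F_2\supset\dots\supset F_{d+1}=\{0\},\qquad \dim F_k=d+1-k,$$
*such that each deterministic $u\ne0$ almost surely lies outside $F_2$. For each $k\le d$ and each observer $a$, the following hold almost surely, simultaneously for all $u\in F_k\setminus F_{k+1}$.*

*(i) If $\lambda_k<0$, all the $X_i(t)u$ converge to a common limit.*

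*(ii) If $\lambda_k=0$, then $\log|aX(t)u|=R(t)+O(\log^2t)$, where $R$ is a process of type $(\sigma,1)$ that does not depend on $u$.*

*(iii) If $\lambda_k>0$, then $t^{-1}\log|aX(t)u|\to\lambda_k$.*

Remark 2 shows that the exponents need not be distinct on a general synchronous network.

**Corollary.** *In Model A with $\lambda_1=0$ and positive definite initial covariance, there is almost surely a random hyperplane of directions in which the population reaches consensus. In every other direction, all opinions and their mean tend to infinity in absolute value. Each deterministic $u\neq0$ is almost surely of the second kind, and $\log|X_i(t)u|$ has type $(\sigma,1)$ with*
$$\sigma^2=\tfrac14\operatorname{Var}\log\chi^2_{N-1}\!\left(\frac{N\beta^2}{\alpha(1-\beta)^2}\right).$$

Here $\chi^2_{N-1}(\cdot)$ is a non-central chi-squared variable. The corollary follows from Theorem 2. The value of $\sigma$ comes from (1), because the logarithm of the empirical variance is a random walk with log-chi-squared increments [7, Lemma 6]. This answers the first open problem in [7, §1.5].

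### 1.4 Possible extensions and open problems

Our results do not cover asynchronous updates when some individual has $\beta_i=w_{ii}=0$, nor general update sets when some $w_{ii}=0$. We also give no explicit formula for $\lambda_1$ outside Model A.

## 2 Analysis of the i.i.d. matrix products

Positive constants $c,C$ are deterministic and may change from line to line. Constants implied by $O(\cdot)$ in almost sure statements may be random. By Borel–Cantelli, almost surely $\max_{s\le t}\|S(s)\|\le t$ for all large $t$.

Write $\|x\|_0=\operatorname{dist}(x,\mathbb R\mathbf 1)$. Since $S(t)\mathbf 1=\mathbf 1$, any trajectory $x(t)=P(t)x$ satisfies
$$\|x(t)-x(t-1)\|\le(1+\|S(t)\|)\,\|x(t-1)\|_0.\tag{2}$$
Hence exponential decay of $\|x(t)\|_0$ implies consensus. This proves Theorem 1(i).

We use the inequality of Carbery and Wright [6]: a nonzero polynomial $p$ of degree at most $D$ in independent standard Gaussians satisfies
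$$\mathbb P\big(|p|\le\varepsilon(\mathbb Ep^2)^{1/2}\big)\le CD\varepsilon^{1/D},\tag{3}$$
where $C$ is an absolute constant.

Call a random endomorphism $M$ of a Euclidean space $E$ *diffuse* if, for some $c,C$,
$$\mathbb E\|M\|^c<\infty\qquad\text{and}\qquad\mathbb P(|\ell My|\le\varepsilon)\le C\varepsilon^c$$
for all $\varepsilon>0$ and all unit $y\in E$, $\ell\in E^*$.

The next two lemmas are of a classical kind; see Le Page [13] and, recently, Barrientos and Malicet [4]. We prove them by Gordin's martingale method [9], because our matrices may be singular and we need a strictly positive variance.

**Lemma 1.** *Let $M,M_1,M_2,\dots$ be i.i.d. and diffuse, and let $\Pi_j=M_j\cdots M_1$ have top exponent $\gamma$.*

*(a) Uniformly over linear maps $Q$ from $E$ to a Euclidean space and unit vectors $y$, we have $\mathbb P(\|QMy\|<\varepsilon\|QM\|)\le C\varepsilon^c$.*

*(b) The exponent $\gamma$ is finite. There is a function $h$ on $E\setminus\{0\}$ such that $h(y)-\log\|y\|$ is bounded and $\mathbb Eh(My)=h(y)+\gamma$.*

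*(c) For each $y\ne0$, almost surely $j^{-1}\log\|\Pi_jy\|\to\gamma$.*

*Proof.* Choose a unit $\ell$ with $\|Qz\|\ge\|Q\|\,|\ell z|$ for all $z$. Then $\|QMy\|\ge\|QM\|\,|\ell My|/\|M\|$, which gives (a).

Put $a_j=\mathbb E\log\|\Pi_j\|$ and $f_j(y)=\mathbb E\log\|\Pi_jy\|$. By (a), $a_j-C\le f_j(y)\le a_j$ for unit $y$. Consequently
$$a_i+a_j-2C\le a_{i+j}\le a_i+a_j.$$
So $\gamma$ is finite and $a_j-j\gamma$ is bounded. For unit $y,y'$,
$$\big|\log\|\Pi_jy\|-\log\|\Pi_jy'\|\big|\le\log\left(1+\frac{\|y-y'\|\,\|\Pi_j\|}{\min(\|\Pi_jy\|,\|\Pi_jy'\|)}\right).$$
By (a), it follows that $|f_j(y)-f_j(y')|\le C\|y-y'\|^c$.

The Cesàro averages of $f_j-j\gamma$ therefore converge uniformly on the unit sphere along a subsequence. By scaling they converge uniformly on $E\setminus\{0\}$. Since $\mathbb Ef_j(My)=f_{j+1}(y)$, the limit $h$ satisfies (b).

The martingale $h(\Pi_jy)-j\gamma$ has increments with uniformly bounded conditional moments of every order. The martingale strong law gives (c). ∎

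**Lemma 2.** *Let $(M_j,M_j')$ be i.i.d. pairs of diffuse maps whose products $\Pi_j,\Pi_j'$ have the same top exponent. Let $\Theta$ be an almost surely invariant set of pairs $(y,y')$ of nonzero vectors, and put*
$$\Lambda_j=\log\|\Pi_jy\|-\log\|\Pi_j'y'\|.$$
*Suppose that for every $r$ there is $j$ with $\inf_\Theta\mathbb P(\Lambda_j-\Lambda_0<-r)>0$. Then there is $\sigma>0$ such that $\max_{i\le j}\Lambda_i$ has type $(\sigma,1)$ for every starting pair in $\Theta$.*

*Proof.* By Lemma 1(b),
$$H_j=h(\Pi_jy)-h'(\Pi'_jy')-h(y)+h'(y')$$
is a martingale with $|H_j-(\Lambda_j-\Lambda_0)|\le C$.

Let $v_j^+$ and $v_j^-$ be the supremum and infimum of $\mathbb EH_j^2$ over $\Theta$. They are respectively subadditive and superadditive in $j$. By Lemma 1(a), $H_j$ is within bounded $L^2$ distance of $\log\|\Pi_j\|-\log\|\Pi_j'\|$, which does not depend on the starting pair. Thus $\sqrt{v_j^+}-\sqrt{v_j^-}\le C$, and $v_j^\pm/j$ have a common limit $\sigma^2=\sup_jv_j^-/j$. The hypothesis gives $v_j^->0$ for some $j$, so $\sigma>0$.

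Apply the martingale Skorokhod embedding [10, Appendix I] step by step, conditionally on the preceding matrices. It gives a Brownian motion $B$ and increasing times $\tau_j$ with $H_j=B(\tau_j)$. The conditional mean of $\tau_j-\tau_{j-1}$ is the conditional variance of $H_j-H_{j-1}$, and its conditional moments of every order are bounded.

Over a run of $J$ steps, the conditional mean of the increase in $\tau$ lies in $[v_J^-,v_J^+]$. Applying the martingale strong law and then letting $J\to\infty$ gives $\tau_j/j\to\sigma^2$. Also $\tau_j-\tau_{j-1}\le j^{1/4}$ eventually. The Brownian modulus of continuity now gives
$$\max_{i\le j}\Lambda_i=\max_{s\le\tau_j}B(s)+O(j^{1/4}).$$

The Brownian maximum has type $(1,1)$, by the reflection principle, the law of the iterated logarithm, and Borel–Cantelli along dyadic times. Since it is monotone and $\tau_j\sim\sigma^2j$, the lemma follows. ∎

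We will use three elementary properties of types.

- An almost sure error $O(\log^2t)$ does not change the type.
- The maximum of $m$ independent processes of type $(\sigma,1)$ has type $(\sigma,m)$.
- For a nondecreasing process, a time change $j(t)\sim t/T$, with $T$ deterministic, replaces $\sigma$ by $\sigma/\sqrt T$.

## 3 Analysis of the synchronous model

Write $x(t)=P(t)x$, $G(t)=S(t)-A$ and $|x|=\operatorname{dist}(x,U)$. The space $U$ is invariant under $A$ and annihilated by $G(t)$. Define a seminorm by $\kappa_j(x)^2=\operatorname{Var}(g_jx)$. It vanishes exactly when $x$ is constant on $\mathcal N(j)$.

We have
$$x(t)=A^tx+\sum_{s=1}^tA^{t-s}G(s)x(s-1).\tag{4}$$
The variables $g_j(s)x(s-1)$ are centred and orthogonal, with variances $v_j(s)=\mathbb E\kappa_j(x(s-1))^2$. Hence, for every row vector $\ell$,
$$\operatorname{Var}(\ell x(t))=\sum_{s\le t}\sum_jv_j(s)\,(\ell A^{t-s}e_j)^2,\tag{5}$$
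and
$$v_j(t)=\kappa_j(A^{t-1}x)^2+\sum_{s<t}\sum_iv_i(s)\,\kappa_j(A^{t-1-s}e_i)^2.\tag{6}$$

### 3.1 The noise graph

Draw an arrow from $i$ to $j$ with *lag* $k\ge1$ whenever $\kappa_j(A^{k-1}e_i)>0$. Call the resulting directed graph $\Gamma$. By (6), such an arrow means that noise at $i$ causes noise at $j$ after $k$ steps. Let $K$ be the set of vertices lying on cycles of $\Gamma$.

**Lemma 3.** *Every nonempty vertex set $R$ with no outgoing arrow contains $K$.*

*Proof.* Consider the Markov chain with transition matrix $A$. Let $\delta(i,p)$ be the least $k$ with $(A^k)_{ip}>0$, and put $\delta(i)=\min_{p\in R}\delta(i,p)$.

Suppose that $j\notin R$ and that $p\in R$ attains $\delta(j)$. There is no arrow from $p$ to $j$, so each $A^ke_p$ is constant on $\mathcal N(j)$. Thus $\delta(\cdot,p)$ is constant there, and
$$\delta(j',p)=\delta(j')=\delta(j)-1\qquad\text{for all }j'\in\mathcal N(j).$$
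Put $T=\{j'\notin R:\delta(j',p)=\delta(j')<\delta(j)\}$. Applying the last display to $j$ and to the members of $T$, we see that $\mathcal N(j)\subset T\cup\{p\}$, and that the chain can leave $T$ only by stepping to $p$.

Let $i\notin T\cup\{p\}$. Decomposing at the last visit to $p$ gives
$$(A^k)_{j'i}=\sum_{l\le k}(A^{k-l})_{j'p}\,f_l\qquad(j'\in\mathcal N(j)),$$
where $f_l$ does not depend on $j'$. The right side is constant on $\mathcal N(j)$, so there is no arrow from $i$ to $j$.

Every arrow into $j$ therefore starts in $T$. This shows that $\delta$ strictly increases along arrows ending outside $R$. A cycle with a vertex outside $R$ lies entirely outside $R$, so there is no such cycle. ∎

**Lemma 4.** *Let $P'(t)$ be the product obtained by setting $g_j=0$ for all $j\in K$. There is $c>0$ such that almost surely $\|P'(t)x\|_0=O(e^{-ct})$ for every $x$.*

*Proof.* We have $\|A^kx\|_0\le Ce^{-ck}\|x\|$, and $\Gamma$ is acyclic outside $K$. Apply (6) to $P'$, summing only over $i\notin K$. Induction along the acyclic order shows that the noise variances decay exponentially. By (4), so does $\mathbb E\|P'(t)x\|_0^2$. Now apply Borel–Cantelli to each basis vector. ∎

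If $K$ is empty, then $\lambda_1<0$ and Theorem 1 is proved. **From now on assume that $K\neq\emptyset$.**

By Lemma 3, every vertex of $K$ can be reached from every vertex of $\Gamma$. So $K$ is strongly connected and has no outgoing arrow. Let $q$ be the greatest common divisor of the total lags of its cycles. As for a periodic Markov chain, there is a map $\phi:K\to\mathbb Z/q$ with two properties:

- an arrow of lag $k$ increases $\phi$ by $k$;
- for $i,j\in K$, every sufficiently large $k\equiv\phi(j)-\phi(i)$ is the total lag of a path from $i$ to $j$.

If $w_{ii}>0$ for some $i$, there is an arrow of lag one from $i$ to itself, so $q=1$.

For $r\in\mathbb Z/q$ define
$$W_r=\operatorname{span}\{A^ke_j:\ j\in K,\ k\ge0,\ \phi(j)+k\equiv r\},\qquad E_r=(W_r+U)/U.$$
Each $W_r$ contains $\mathbf 1$, because $A^ke_j$ tends to a positive multiple of $\mathbf 1$. The definitions also give
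$$x\in W_r,\ \kappa_j(x)>0\quad\Longrightarrow\quad j\in K,\ \phi(j)\equiv r+1.\tag{7}$$
In particular $S(t)W_r\subset W_{r+1}$.

### 3.2 Opinions retain the largest past disagreement

**Lemma 5.** *There are a multiple $L$ of $q$ and $c>0$ with the following property. For each $x\notin U$ there is $r$ such that*
$$\operatorname{Var}(\ell P(L)x)\ge c\,|x|^2\,\|\ell|_{W_r}\|^2\qquad\text{for all row vectors }\ell.$$
*If $x\in W_{r'}$, we may take $r=r'$.*

*Proof.* By Cayley–Hamilton, the quadratic form $\sum_{k<N}\sum_i\kappa_i(A^kx)^2$ has kernel $U$. So (6) gives $v_i(s)\ge c|x|^2$ for some $i$ and some $s\le N$. Following a fixed path from $i$ to $K$ and using (6) again, we find $j_0\in K$ and $s_0\le C$ with $v_{j_0}(s_0)\ge c|x|^2$. Put $r=\phi(j_0)-s_0$. If $x\in W_{r'}$, then (7) forces $r=r'$.

Choose a large multiple $L$ of $q$, independent of $x$. Suppose that $j\in K$, $0\le k<Nq$ and $\phi(j)+k\equiv r$. There is a path of total lag $L-k-s_0$ from $j_0$ to $j$, so $v_j(L-k)\ge c|x|^2$. The corresponding vectors $A^ke_j$ span $W_r$, by Cayley–Hamilton for $A^q$. The lemma follows from (5). ∎

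**Proposition 6.** *For $x\notin U$ and any observer $a$, almost surely*
$$\log|ax(t)|=\max_{s\le t}\log|x(s)|+O(\log t).$$

*Proof.* For $s\le t-L$, write
$$ax(t)=\ell\,P(s+L,s)\,x(s),\qquad \ell=aP(t,s+L).$$
The middle factor is independent of $(\ell,x(s))$, and $\ell\mathbf 1=1$. Since $\mathbf 1$ belongs to every $W_r$, Lemma 5 shows that the conditional variance of $ax(t)$ given $(\ell,x(s))$ is at least $c|x(s)|^2$. By (3),
$$\mathbb P\big(|ax(t)|<t^{-3L}|x(s)|\big)\le Ct^{-3}.$$
Sum over $s$ and $t$. Almost surely, $|ax(t)|\ge t^{-3L}\max_{s\le t-L}|x(s)|$ for all large $t$. The last $L$ steps increase the maximum by a factor of at most $t^L$. This proves the lower bound.

The upper bound follows from (4), since $\|A^k\|\le C$ and $\|G(s)y\|\le\|G(s)\|\,|y|$. ∎

### 3.3 Proof of Theorem 1

**Step 1: growth inside $E_r$.** By Lemma 5 and (3), $P(L)$ acts diffusely on each nonzero $E_r$. In particular, a trajectory started in $W_r\setminus U$ almost surely never enters $U$. Note that $e_j\notin U$ for $j\in K$, since $j$ has an outgoing arrow. Hence no $E_r$ is zero.

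By Lemma 1(c), there is $\lambda_*$ such that
$$t^{-1}\log|P(t)y|\to\lambda_*\qquad\text{a.s., for each }y\in W_r\setminus U.$$
If $\lambda_*=0$, apply Lemma 2 with $M'_j=1$ acting on $\mathbb R$. Its hypothesis holds because $A^t\to0$ on $\mathbb R^N/U$, and the noise can be arbitrarily small over any finite time interval. Thus $\max_{s\le t}\log|P(s)y|$ has type $(\sigma,1)$.

In both statements, times between multiples of $L$ cost only $O(\log t)$. Restarting after one step shows that $\lambda_*$ and $\sigma$ do not depend on $r$.

We also have, almost surely, for all large $t$ and all $s\le t$,
$$\|P(t,s)|_{E_{r+s}}\|\le t^C\,\frac{|P(t)y|}{|P(s)y|}.\tag{8}$$
To see this, condition on the process up to time $s$. If $t-s\ge L$, use Lemma 1(a). Otherwise use diffuseness together with $|P(t)y|\ge|P(s+L)y|/\|P(s+L,t)\|$. For large $C$, the failure probability is at most $t^{-3}$ in either case, and Borel–Cantelli applies.

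**Step 2: a general starting point.** Fix $x\notin U$. Let $\Phi$ be the set of residues $\phi(j)-s$ over all $j\in K$ and $s\ge1$ with $v_j(s)>0$. It is nonempty, by the proof of Lemma 5. For $r\in\Phi$, choose such a pair $(j_r,s_r)$ with $s_r$ minimal, and put
$$y_r(t)=P(t,s_r)e_{j_r}\in W_{r+t}\qquad(t\ge s_r).$$
By (7), $y_r$ uses only the noises $g_j(t)$ with $j\in K$ and $\phi(j)-t\equiv r$. These processes are therefore independent.

Condition on all the noise except $g_{j_r}(s_r)$. Then $x(t)$ is a fixed vector plus a Gaussian multiple of $y_r(t)$, with standard deviation $\kappa_{j_r}(x(s_r-1))$. This is almost surely positive, since its square is a nonzero polynomial in the noise. It does not depend on $t$, so Borel–Cantelli gives
$$|x(t)|\ge t^{-3}\max_{r\in\Phi}|y_r(t)|\qquad\text{for all large }t.\tag{9}$$

For the opposite inequality, use the telescoping identity
$$x(t)=P'(t)x+\sum_{s\le t}\sum_{j\in K}\big(g_j(s)P'(s-1)x\big)\,P(t,s)e_j .$$
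The scalar coefficients are $O(e^{-cs})$ by Lemma 4. They vanish when $v_j(s)=0$, since then $\kappa_j(x(s-1))$ vanishes for all values of the noise. Applying (8) to each $y_r$ gives, for large $t$,
$$|x(t)|\le O(e^{-ct})+t^C\sum_{r\in\Phi}|y_r(t)|\sum_{s=s_r}^t\frac{e^{-cs}}{|y_r(s)|}.\tag{10}$$

**Step 3: conclusion.** By Step 1 and (10), the exponential growth rate of $|x(t)|$ is at most $\max(-c,\lambda_*)$. By (4), the same holds for $\|x(t)\|_0$, after decreasing $c$; this is also true for $x\in U$. Since $\|y\|_0\ge|y|$, we obtain
$$\lambda_*\le\lambda_1\le\max(-c,\lambda_*).$$
If $\lambda_1\ge0$, it follows that $\lambda_*=\lambda_1$. The inner sums in (10) are then bounded, so (9) and (10) give
$$\max_{s\le t}\log|x(s)|=\max_{r\in\Phi}\ \max_{s_r\le s\le t}\log|y_r(s)|+O(\log t).$$
Take $x=X(0)u$. Proposition 6 gives (1). Step 1 and the independence of the $y_r$ give (ii), with $m=|\Phi|\le q$, and (iii). ∎

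## 4 Analysis in all directions

Assume the hypotheses of Theorem 2. Let $V$ be an $n\times N$ matrix with orthonormal rows orthogonal to $\mathbf 1$, and use the coordinates $(y,z)=(Vx,N^{-1}\mathbf 1^Tx)$. A matrix $S$ with $S\mathbf 1=\mathbf 1$ acts by
$$(y,z)\mapsto(My,\ z+by),$$
where $M=\bar S$ and $b$ is a row vector. An observer acts by $(y,z)\mapsto a'y+z$ for some row $a'$.

Let $\mathcal G$ be the group of invertible matrices fixing $\mathbf 1$. For $\theta\neq0$, the level set $\mathcal G_\theta=\{S\in\mathcal G:\det S=\theta\}$ is a coset of the connected group $SL_n(\mathbb R)\ltimes\mathbb R^n$. The following algebraic lemma is proved in the Appendix.

**Lemma 7.** *The matrix $S(1)$ is almost surely invertible, and its support generates a Zariski dense subgroup of $\mathcal G$. There are $\theta\ne0$ and a sequence of update sets $(J_1,\dots,J_L)$, which has positive probability and involves every individual, with the following property. If $Q$ has the law of $P(L)$ conditioned on this sequence, then every polynomial vanishing almost surely at $Q$ vanishes on $\mathcal G_\theta$.*

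Given $I_1$, the determinant of $S(1)$ is a nonzero polynomial in Gaussians. So (3) shows that $\mathbb E\|S(1)^{-1}\|^c<\infty$ for some $c>0$.

We use two standard theorems for i.i.d. invertible matrices $M$ with $\log\|M^{\pm1}\|$ integrable.

- If the group generated by the support is Zariski dense in $GL_n(\mathbb R)$, the exponents are finite and distinct (Goldsheid and Margulis [8]).
- In that case, the vectors of growth rate at most $\lambda_k$ almost surely form a subspace of codimension $k-1$ (Oseledets [14]).

Write $\mathcal V_k(t)\subset\mathbb R^n$ for this subspace for the product started at time $t$, with $\mathcal V_{n+1}(t)=\{0\}$. It depends only on $S(t+1),S(t+2),\dots$, and $\bar P(t,s)\mathcal V_k(s)=\mathcal V_k(t)$.

### 4.1 Blocks of updates

Divide time into consecutive intervals of length $L$. Call an interval *good* if its update sets are $(J_1,\dots,J_L)$. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the endpoints of the good intervals. The blocks of matrices between consecutive $T_j$ are i.i.d. Almost surely $T_j\sim j\,\mathbb ET_1$ and $T_j-T_{j-1}=O(\log j)$.

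**Lemma 8.** *Let $1\le k\le n$.*

*(a) The map $\bigwedge^k\bar P(T_1)$ is diffuse.*

*(b) Let $X$ be an $N\times k$ matrix, and let $D>0$ be the volume spanned by the columns of $VX$. Let $\eta$ be a $(k-1)\times n$ matrix with orthonormal rows, and let $\ell$ be an observer. Then, uniformly in these choices,*
$$\mathbb P\left(\left|\det\begin{pmatrix}\eta VQX\\ \ell QX\end{pmatrix}\right|<\varepsilon D\right)\le C\varepsilon^c.$$

*Proof.* (a) The group $SL_n(\mathbb R)$ acts irreducibly on $\bigwedge^k\mathbb R^n$. By Lemma 7, every matrix coefficient of $\bigwedge^k\bar Q$ between unit vectors has positive second moment. By compactness these moments are bounded below, so $\bigwedge^k\bar Q$ is diffuse by (3).

Now $P(T_1)$ is a copy of $Q$ multiplied on the right by an independent product over a geometric number of bad intervals. The norms of that product and of its inverse have finite moments of some small positive order. Diffuseness is therefore preserved.

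(b) Write $X=(Y,z)$ and $\ell=(a',1)$ in our coordinates. As a function of $Q=(M,b)$, the determinant is the polynomial
$$p(M,b)=\det\begin{pmatrix}\eta MY\\ a'MY+bY+z\end{pmatrix},\qquad\text{so}\qquad p(M,b)-p(M,0)=\det\begin{pmatrix}\eta MY\\ bY\end{pmatrix}.$$
Choose $M$ to be $|\theta|^{1/n}$ times an orthogonal matrix, with $\det M=\theta$, mapping the span of the first $k-1$ columns of $Y$ onto the row space of $\eta$. Choose $b$ to be a unit vector in the column space of $Y$ orthogonal to those columns. The last determinant is then $\pm|\theta|^{(k-1)/n}D$.

Thus $\sup|p|\ge cD$ on a fixed compact subset of $\mathcal G_\theta$. Polynomials of degree at most $n$ form a finite-dimensional space. By Lemma 7, this supremum is therefore at most $C(\mathbb Ep(Q)^2)^{1/2}$. Now apply (3). ∎

### 4.2 Proof of Theorem 2

Put $Y(t)=VX(t)$, which has rank $d$. Let $X^{(k)}(t)$ and $Y^{(k)}(t)$ consist of the first $k$ columns, and let $D_k(t)$ be the volume spanned by the columns of $Y^{(k)}(t)$. Choose a $k\times n$ matrix $\eta_k(t)$ with orthonormal rows and kernel $\mathcal V_{k+1}(t)$, as a measurable function of that subspace. Set
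$$\Delta_k(t)=\det\big(\eta_k(t)Y^{(k)}(t)\big),\qquad D_0=\Delta_0=1.$$
Then $|\Delta_k(t)|\le D_k(t)$. Almost surely $\log\|S(t)^{\pm1}\|=O(\log t)$, so $\log D_k$ varies by $O(\log^2j)$ within block $j$.

**Step 1: the subspaces $F_k$.** The matrix $\eta_k(T_j)$ depends only on blocks after the $j$th. By Lemma 8(a) and Borel–Cantelli, almost surely
$$|\Delta_k(T_j)|\ge j^{-C}D_k(T_{j-1})\qquad\text{for all large }j.\tag{11}$$
The condition $\Delta_k(t)\neq0$ says that the columns of $Y^{(k)}(t)$ span a complement of $\mathcal V_{k+1}(t)$. This does not depend on $t$, so $\Delta_k(0)\ne0$.

Define $F_k=\{u:Y(0)u\in\mathcal V_k(0)\}$. It follows that $\dim F_k=d+1-k$. There is a unique $u_k\in F_k$ whose $k$th coordinate is $1$ and whose later coordinates vanish, and $u_k\notin F_{k+1}$. The same argument, applied to the single column $Y(0)u$, shows that a deterministic $u\ne0$ almost surely lies outside $F_2$.

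Part (i) follows from (2).

**Step 2: the size of $aX(t)u_k$.** Put
$$\Lambda_j=\log D_k(T_j)-\log D_{k-1}(T_j),\qquad R(t)=\max_{j:\,T_j\le t}\Lambda_j.$$
We claim that almost surely
$$\log|aX(t)u_k|=R(t)+O(\log^2t).\tag{12}$$
Since $\eta_{k-1}(s)Y(s)u_k=0$, a column operation gives, for every row vector $\ell$,
$$\ell X(s)u_k=\frac1{\Delta_{k-1}(s)}\det\begin{pmatrix}\eta_{k-1}(s)Y^{(k)}(s)\\ \ell X^{(k)}(s)\end{pmatrix}.\tag{13}$$

For the lower bound, condition on all the update sets. For $j\ge1$ with $T_j\le t$, take $s=T_j$ and $\ell=aP(t,T_j)$ in (13). The left side is then $aX(t)u_k$, and $\ell\mathbf 1=1$. The product over the good interval ending at $T_j$ has the law of $Q$. It is independent of $\big(X(T_j-L),\eta_{k-1}(T_j),\ell\big)$.

By Lemma 8(b), for large $C$ the determinant has absolute value at least $t^{-C}D_k(T_j-L)$, except with probability at most $t^{-3}$. Summing over $j$ and $t$, we obtain almost surely, for all large $t$,
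$$|aX(t)u_k|\ge t^{-C}\max_{j\ge1:\,T_j\le t}\frac{D_k(T_j-L)}{D_{k-1}(T_j)}.$$
This is the lower bound in (12).

For the upper bound, take $\ell=\ell'V$ in (13), with $\ell'$ a unit row vector. The determinant is at most $D_k(s)$ in absolute value. Together with (11), this gives
$$\log\|Y(T_j)u_k\|\le\Lambda_j+O(\log^2j).$$
Hence $\log\|Y(s)u_k\|\le R(t)+O(\log^2t)$ uniformly for $s\le t$. Summing (2) completes the proof of (12).

**Step 3: growth of $R$.** Apply Lemma 1(c) to $\bigwedge^k$ and $\bigwedge^{k-1}$, where $\bigwedge^0$ is the identity on $\mathbb R$. We get $\Lambda_j/j\to\lambda_k\,\mathbb ET_1$. If $\lambda_k>0$, then $R(t)/t\to\lambda_k$.

If $\lambda_k=0$, apply Lemma 2 to these two exterior powers. Let $\Theta$ consist of the pairs
$$(y_1\wedge\dots\wedge y_k,\ y_1\wedge\dots\wedge y_{k-1})$$
with $y_1,\dots,y_k$ linearly independent. The ratio of their norms is the distance from $y_k$ to the span of the other vectors, so $\Lambda_j-\Lambda_0\le\log\|\bar P(T_j)\|$.

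The noise-free product over a good interval is a stochastic matrix. It has positive diagonal, and positive $(i,i')$ entry whenever $i'\in\mathcal N(i)$. It is thus irreducible and aperiodic, and its powers tend to zero modulo $\mathbb R\mathbf 1$. With positive probability the first $j$ intervals are good and their noise is arbitrarily small. This verifies the hypothesis of Lemma 2. After the time change $T_j\sim j\,\mathbb ET_1$, the process $R$ has type $(\sigma,1)$.

**Step 4: all $u$.** Suppose that $\lambda_k\ge0$. Every $u\in F_k\setminus F_{k+1}$ can be written as $\zeta u_k+u'$ with $\zeta\ne0$ and $u'\in F_{k+1}$. If $k=d$, then $u'=0$.

Otherwise, by (2), $X(t)u'$ converges if $\lambda_{k+1}<0$, and grows at exponential rate at most $\lambda_{k+1}$ if $\lambda_{k+1}\ge0$. Since $\lambda_{k+1}<\lambda_k$, in either case $aX(t)u'=o(|aX(t)u_k|)$. All of this holds on a single event of probability one. Parts (ii) and (iii) follow from (12) and Step 3. ∎

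## Appendix: proof of Lemma 7

Given $I_1=J$, the matrix $S(1)$ is a nondegenerate Gaussian on an affine space $\mathcal S_J$. Its rows outside $J$ are identity rows. For $i\in J$, row $i$ ranges over all $\beta_ie_i^T+(1-\beta_i)r$ with $r$ supported on $\mathcal N(i)$ and $r\mathbf 1=1$.

Under (a), $\mathcal S_J$ contains the identity. Under (b), $J=\{i\}$ and $\det S(1)=S_{ii}(1)$ has positive mean. In both cases $S(1)$ is almost surely invertible.

**Zariski density.** Let $\mathcal T$ be the semigroup generated by the invertible elements of the possible $\mathcal S_J$. Put $L_{ij}=e_i(e_j-e_i)^T$. For each $j\in\mathcal N(i)\setminus\{i\}$, the semigroup contains $I+cL_{ij}$ for some $c\in(0,1)$: any $c$ works if $w_{ii}>0$, and $c=1-\beta_i$ works otherwise.

The powers of this matrix are infinitely many points of the line $I+\mathbb RL_{ij}$. The Zariski closure of $\mathcal T$ in $\mathcal G$ is a group, so its Lie algebra contains these $L_{ij}$. For distinct $i,j,k$,
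$$[L_{ij},L_{jk}]=L_{ik}-L_{ij}.$$
By strong connectivity, the Lie algebra contains every $L_{ik}$. These span the Lie algebra $\mathfrak g=\{H:H\mathbf 1=0\}$ of $\mathcal G$, so $\mathcal T$ is Zariski dense.

**A direction of noise.** If some $w_{ii}>0$, choose such an $i$, a neighbour $j\neq i$, and a possible update set $J\ni i$; put $S_0=I$ and $H=L_{ij}$. Otherwise choose $i$ with distinct neighbours $j,j'$, and an invertible $S_0\in\mathcal S_J$ with $J=\{i\}$; put $H=S_0^{-1}e_i(e_j-e_{j'})^T$. In both cases the line $S_0(I+\mathbb RH)$ lies in $\mathcal S_J$.

In the first case $\operatorname{tr}H=-1$. In the second case we are under (b) with no loops, so the determinant is constant on each $\mathcal S_J$, and $\operatorname{tr}H=0$.

The conjugates of $H$ under $\mathcal G$ are all the matrices $v\ell$ with $v\notin\mathbb R\mathbf 1$, $\ell\ne0$, $\ell\mathbf 1=0$ and $\ell v=\operatorname{tr}H$. Their span $\mathfrak h$ is $\mathfrak g$ in the first case, and the trace-zero part of $\mathfrak g$ in the second.

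**The sequence of updates.** Let $m=\dim\mathfrak h$. By Zariski density, we can choose $S_1,\dots,S_m\in\mathcal T$ successively so that the matrices $Z_r^{-1}HZ_r$ form a basis of $\mathfrak h$, where
$$Z_1=S_1,\qquad Z_r=S_rS_0Z_{r-1}.$$
Consider the map
$$\Psi(c_1,\dots,c_m)=S_0(I+c_mH)S_m\cdots S_0(I+c_1H)S_1 .$$
All its values are products along one fixed sequence of update sets. At the origin, $\Psi^{-1}\partial_r\Psi=Z_r^{-1}HZ_r$. Its image therefore contains an open subset of $\mathcal G$ in the first case, and of a level set of the determinant in the second. Either way, it contains a nonempty open subset of some $\mathcal G_\theta$.

Append further updates so that every individual is involved. Fixing invertible values for the new factors changes only $\theta$. A polynomial vanishing almost surely at the resulting product $Q$ vanishes for all values of the Gaussian variables. It therefore vanishes on an open subset of the connected analytic manifold $\mathcal G_\theta$, and hence on all of it. ∎

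## References

1. R. Aoun, S. Brofferio and M. Peigné, Recurrence of multidimensional affine recursions in the critical case, *J. Theoret. Probab.* 39 (2026), 69.
2. R. Aoun, S. Brofferio and M. Peigné, Local contraction of stochastic affine recursions of $\mathbb R^d$, arXiv:2611.08806.
3. M. Babillot, P. Bougerol and L. Élie, The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, *Ann. Probab.* 25 (1997), 478–493.
4. P. G. Barrientos and D. Malicet, Limit theorems for random matrix products with a simple top Lyapunov exponent, arXiv:2610.12678.
5. S. Brofferio, How a centred random walk on the affine group goes to infinity, *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003), 371–384.
6. A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* 8 (2001), 233–248.
7. E. Crane and S. Volkov, Gaussian consensus processes and their Lyapunov exponents, arXiv:2405.04951.
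8. I. Ya. Goldsheid and G. A. Margulis, Lyapunov indices of a product of random matrices, *Russian Math. Surveys* 44:5 (1989), 11–71.
9. M. I. Gordin, The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969), 1174–1176.
10. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
11. P. Hitczenko and J. Wesołowski, Renorming divergent perpetuities, *Bernoulli* 17 (2011), 880–894.
12. A. Iksanov and A. Pilipenko, A remark on the paper "Renorming divergent perpetuities", arXiv:1402.4698.
13. É. Le Page, Théorèmes limites pour les produits de matrices aléatoires, *Lecture Notes in Math.* 928, Springer, 1982, 258–303.
14. V. I. Oseledets, A multiplicative ergodic theorem, *Trans. Moscow Math. Soc.* 19 (1968), 197–231.
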